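\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbf{T}}
\newcommand{\wT}{\widetilde{\mathbf{T}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Forg}{\mathrm{Forg}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\kd}{\mathcal{D}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kp}{\mathcal{P}}
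\newcommand{\wP}{\widetilde{\mathcal{P}}}
\newcommand{\kq}{\mathcal{Q}}
\newcommand{\kt}{\mathcal{T}}
\newcommand{\ku}{\mathcal{U}}
\newcommand{\kv}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title{Inducing stability conditions without invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macr\`i, Mehrotra and Stellari showed that a stability condition invariant under a finite group induces one on the equivariant derived category. We prove that it suffices for the group, finite or not, to move phases by at most some $\ee<1$. More generally, a stability condition can be induced along a conservative functor whose monad lowers phases by at most $\ee<1$. The threshold $1$ is optimal, and so are our estimates for phases and masses. As an application we construct stability conditions on total spaces of vector bundles with nef dual.
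\end{abstract}

\maketitle

\section{Introduction}

Many examples of stability conditions in the sense of Bridgeland \cite{Bri} are obtained by transport from another category. Li's proof \cite{Li2} that they exist on all smooth projective varieties is of this kind: it starts on a product of elliptic curves, descends to projective space and then restricts to a subvariety.

The basic results on transport are due to Macr\`i, Mehrotra and Stellari \cite{MMS} and to Polishchuk \cite{Pol}. When a finite group $G$ acts on a smooth projective variety $X$, Theorem 1.1 of \cite{MMS} embeds the invariant stability conditions on $\Db(X)$ into the stability manifold of the equivariant category $\Db_G(X)$. For a conservative functor $F$ with left adjoint $L$, Polishchuk's criterion (see \cite[Thm.\ 2.14]{MMS}) replaces invariance by the requirement that $FL$ does not lower phases. The image of the embedding was described in \cite{Pol,PPZ,Del,DHL}, and the criterion was developed further in \cite{LLL,Fus}. In these results an object is declared semistable exactly when its image is. This is possible only on a closed set of stability conditions (\cite[Lemma 2.8]{MMS}), which may be thin or empty.

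Here we give up this description of the semistable objects, keep the induced central charge, and determine how far invariance can be relaxed. We compare stability conditions by the distance of their slicings,
\[
d(\sigma,\tau):=\sup_{E\neq0}\max\left\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|\right\},
\]
which ignores masses. As in \cite{CP}, a stability condition is \emph{reasonable} if the masses of its semistable objects are bounded away from zero. The support property with respect to any lattice of finite rank implies this. Let $\Gamma_X$ be the set of reasonable invariant stability conditions on $\Db(X)$.

\begin{thm}\label{thm:group}
Let a group $G$ act on a smooth projective variety $X$, and put $\ee(\sigma):=\sup_{g\in G}d(\sigma,g^*\sigma)$. The reasonable stability conditions with $\ee(\sigma)<1$ form an open neighbourhood $U_X$ of $\Gamma_X$, and there is a continuous map
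\[
\Forg_G^{-1}:U_X\longrightarrow\Stab(\Db_G(X))
\]
sending $\sigma=(Z,\kp)$ to the unique $\tau$ with central charge $Z\circ\Forg_G$ such that
\[
0\leq\phi^+_\sigma(\Forg_GM)-\phi^+_\tau(M)\leq\ee(\sigma),\qquad
0\leq\phi^-_\tau(M)-\phi^-_\sigma(\Forg_GM)\leq\ee(\sigma)
\]
for all $M\neq0$. If $G$ is finite, this map factors through a retraction $r:U_X\to\Gamma_X$.

For the involution exchanging the factors of $\PP^1\times\PP^1$, the map has no continuous extension to the locus $\ee(\sigma)\leq1$.
\end{thm}

On $\Gamma_X$ the inequalities become equalities, and we recover the embedding of \cite{MMS}. The retraction is given by averaging, so for finite groups the image of the map does not grow. For a general functor no averaging is available, but the conclusion persists. The relevant invariant is the \emph{defect} $\delta_F(\sigma')$, the largest amount by which $FL$ lowers phases. The functors we allow, which we call \emph{inducing}, are conservative, preserve coproducts and have a left adjoint at the level of unbounded categories (Definition \ref{def:inducing}). The adjoint need not preserve the bounded categories. Our main result is the following.

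\begin{thm}\label{thm:main}
Let $F:\T\to\T'$ be an inducing functor, and let $\sigma'=(Z',\kp')$ be a reasonable stability condition on $\T'$ with $\delta_F(\sigma')\leq\ee<1$.
\begin{itemize}
\item[(i)] There is a unique stability condition $\sigma=F^{-1}\sigma'$ on $\T$ with central charge $Z'\circ F$ such that, for all $M\neq0$,
\begin{equation}\label{eq:phase}
0\leq\phi^+_{\sigma'}(FM)-\phi^+_\sigma(M)\leq\ee,\qquad
0\leq\phi^-_\sigma(M)-\phi^-_{\sigma'}(FM)\leq\ee.
\end{equation}
\item[(ii)] The masses satisfy
\begin{equation}\label{eq:mass}
\cos(\pi\ee/2)\,m_{\sigma'}(FM)\leq m_\sigma(M)\leq m_{\sigma'}(FM).
\end{equation}
In particular $\sigma$ is reasonable. If $\sigma'$ has the support property with respect to $v:K(\T')\to\Lambda$, then $\sigma$ has it with respect to $v\circ F$.
\item[(iii)] The reasonable stability conditions of defect less than $1$ form an open set, on which $F^{-1}$ is continuous.
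\end{itemize}
\end{thm}

Section \ref{subsec:ex} shows that this is best possible in three respects. First, the constants in \eqref{eq:phase} and \eqref{eq:mass} are sharp for every $\ee$. Second, when the defect equals $1$, the category $\T$ may have no locally finite stability condition at all. Third, for no $\ee>0$ can ``reasonable'' be weakened to ``locally finite''.

Finally we turn to non-compact varieties. It is shown in \cite{LLL} that the category $\Db_0(|V|)$ of complexes on the total space of a vector bundle $V$, supported on the zero-section, has stability conditions when $V^\vee$ is globally generated or an ample line bundle. With a positive defect allowed, nefness is enough. We write $\Db_c(Y)$ for the category of bounded complexes whose cohomology sheaves are coherent and have proper support.

\begin{thm}\label{thm:local}
The following categories have stability conditions with the support property with respect to a lattice of finite rank:
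\begin{itemize}
\item[(i)] $\Db_c(Y)$, where $Y$ is a quasi-projective scheme with an ample line bundle $H$ such that $H^j(Y,H^{k})=0$ for $j>0$ and $k\gg0$;
\item[(ii)] $\Db_c(|V|)$ and $\Db_0(|V|)$, where $V$ is a vector bundle with nef dual on a projective scheme.
\end{itemize}
\end{thm}

Part (ii) covers the local Calabi--Yau variety $|\omega_X|$ of every smooth projective $X$ with $-K_X$ nef. For projective $Y$, part (i) is the existence theorem of \cite{Li2,LLL}, and our proof uses Li's stability conditions on $\PP^n$.

The proof of Theorem \ref{thm:main} has two steps. Following Polishchuk, we first generate $t$-structures on an unbounded category. The functor is no longer $t$-exact, and a maximality argument is needed to see that truncation preserves $\T$. The resulting $t$-structures match the central charge only up to an error, and we then correct them by tilting. This resembles Bridgeland's deformation argument \cite[Sect.\ 7]{Bri}, except that there is no stability condition to deform and the error is not small. The torsion pairs we use are the numerical ones of \cite{BKT}. The model for \eqref{eq:phase} is Simpson's bound on the slopes of the sheaf underlying a semistable module \cite[Sect.\ 3]{Sim}. A related result is Z.\ Li's construction \cite{ZLi} of stability conditions on twisted derived categories, another case in which the criterion above does not apply directly.

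Section \ref{sec:ind} contains the proofs of Theorems \ref{thm:main} and \ref{thm:group}, followed by the examples. Theorem \ref{thm:local} is proved in Section \ref{sec:CY}. Schemes are of finite type over $\CC$, and all functors are derived.

\section{Exact functors and almost invariant stability conditions}\label{sec:ind}

After fixing notation, we carry out the two steps just described. We then specialize to group actions and show that the hypotheses are needed.

\subsection{Phases and masses}\label{subsec:prelim}

We write $\Stab(\T)$ for the space of locally finite stability conditions. For $\sigma=(Z,\kp)$ and $W:K(\T)\to\CC$, put $\|W\|_\sigma:=\sup|W(E)|/|Z(E)|$, the supremum being over semistable objects. Then $\tau=(W,\kq)$ tends to $\sigma$ if and only if $d(\sigma,\tau)$ and $\|W-Z\|_\sigma$ tend to zero. Reasonable stability conditions are locally finite and form a union of components of $\Stab(\T)$; see \cite[Sect.\ 1]{CP}.

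\begin{thm}[{\cite[Lemma 6.4 and Thm.\ 7.1]{Bri}}]\label{thm:bri}
{\rm (i)} Two stability conditions with the same central charge and with $d<1$ coincide.

{\rm (ii)} Let $\sigma=(Z,\kp)$ be locally finite. If $h>0$ is small enough and $\|W-Z\|_\sigma<\sin(\pi h)$, there is a locally finite $\tau$ with central charge $W$ and $d(\sigma,\tau)<h$.
\end{thm}

A $t$-structure will be written as a pair $(\ku,\kv)$ with $\ku[1]\subseteq\ku$ and $\kv=\ku^\perp$. Its heart is $\ku\cap\kv[1]$. The \emph{fibre} of a morphism is its cone shifted by $[-1]$. For $\psi\in\RR$ we denote by $E_{>\psi}\to E\to E_{\leq\psi}$ the truncation triangle for $(\kp(>\psi),\kp(\leq\psi))$. We define real additive functions $x_\psi$, $y_\psi$ by
\[
x_\psi+iy_\psi:=e^{-i\pi\psi}Z.
\]
They satisfy
\begin{equation}\label{eq:rot}
x_{\psi+\theta}=\cos(\pi\theta)x_\psi+\sin(\pi\theta)y_\psi,\qquad
y_{\psi+\theta}=\cos(\pi\theta)y_\psi-\sin(\pi\theta)x_\psi.
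\end{equation}
Part (i) of the next lemma is well known (see \cite{Ike}).

\begin{lem}\label{lem:basic}
Let $\sigma$ be a stability condition and $K\to E\to B$ a triangle.
\begin{itemize}
\item[(i)] $m_\sigma(E)\leq m_\sigma(K)+m_\sigma(B)$.
\item[(ii)] If $\psi_0<\phi^-_\sigma(E)$, then $m_\sigma(E)=x_{\psi_0}(E)+\pi\int_{\psi_0}^\infty y_\psi(E_{>\psi})\,d\psi$.
\item[(iii)] If $K\in\kp(>\psi-1)$ and $B\in\kp(\leq\psi+1)$, then $y_\psi(K)\leq y_\psi(E_{>\psi})\leq m_\sigma(E)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H^i_\psi$ be cohomology for the heart $\kp((\psi,\psi+1])$, on which $y_\psi\geq0$. Summing over the semistable factors of $E$ gives (ii), as well as
\[
m_\sigma(E)=\frac\pi2\int_0^1\sum_iy_\psi(H^i_\psi E)\,d\psi.
\]
The integrand is subadditive by the long exact sequence, whence (i).

In (iii) we have $H^i_\psi K=0$ for $i\geq2$ and $H^i_\psi B=0$ for $i<0$. So $H^i_\psi K\cong H^i_\psi E$ for $i<0$, and $H^0_\psi K\subseteq H^0_\psi E$. Therefore
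\[
y_\psi(E_{>\psi})-y_\psi(K)=y_\psi(H^0_\psi E/H^0_\psi K)+y_\psi(H^1_\psi K)\geq0.\qedhere
\]
\end{proof}

\subsection{Lifting the $t$-structures}\label{subsec:lift}

Compactly generated triangulated categories and derived categories of Grothendieck categories are well generated. We use this notion only through the following result.

\begin{thm}[{\cite[Thm.\ 2.3]{Nee}}]\label{thm:nee}
Let $\mathcal S$ be an essentially small full subcategory of a well generated triangulated category, with $\mathcal S[1]\subseteq\mathcal S$. If $\overline{\mathcal S}$ is its closure under coproducts and extensions, then $(\overline{\mathcal S},\mathcal S^\perp)$ is a $t$-structure.
\end{thm}

\begin{definition}\label{def:inducing}
Let $F:\wT\to\wT'$ be an exact functor between well generated triangulated categories. Assume that $F$ preserves coproducts, that it has a left adjoint $L$, and that $FM=0$ implies $M=0$. Let $\T'\subseteq\wT'$ be a strictly full triangulated subcategory and put $\T:=\{M\in\wT:FM\in\T'\}$. If $\T$ and $\T'$ are essentially small, we say that $F:\T\to\T'$ is \emph{inducing}.

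For $\sigma'=(Z',\kp')\in\Stab(\T')$, let $(\wP(>\phi),\wP(\leq\phi))$ be the $t$-structure on $\wT'$ generated by $\kp'(>\phi)$. The \emph{defect} of $\sigma'$ is
\[
\delta_F(\sigma'):=\inf\{\ee\geq0:FL(\kp'(>\phi))\subseteq\wP(>\phi-\ee)\text{ for all }\phi\in\RR\}.
\]
\end{definition}

These $t$-structures restrict to $(\kp'(>\phi),\kp'(\leq\phi))$ on $\T'$. The infimum, if finite, is attained, because an object of $\kp'(>\phi)$ lies in $\kp'(>\phi+h)$ for some $h>0$. Directly from the definition,
\begin{equation}\label{eq:lip}
\delta_F(\sigma'_1)\leq\delta_F(\sigma')+2d(\sigma',\sigma'_1).
\end{equation}

Until the end of Section \ref{subsec:tilt} we fix $F$, $\sigma'$ and $\ee$ as in Theorem \ref{thm:main}. We write $m'$ for $m_{\sigma'}$, choose $s>0$ with $m'(E)\geq s$ for all $E\neq0$, and put
\[
\gamma:=\cos(\pi\ee/2).
\]
The functions $x_\psi,y_\psi$ refer to $Z'$ on $\T'$ and to $Z:=Z'\circ F$ on $\T$.

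\begin{lem}\label{lem:finite}
Let $U\to E\to V$ be a triangle in $\wT'$ with $E\in\T'$, $U\in\wP(>\phi-\ee)$ and $V\in\wP(\leq\phi)$. Then $U,V\in\T'$.
\end{lem}

\begin{proof}
Call a factorization $E\to B\to V$ of the given morphism an \emph{approximation} if $B\in\kp'(\leq\phi)$ and the fibre $K$ of $E\to B$ lies in $\kp'(>\phi-\ee)$. Taking $B=E_{\leq\phi}$ shows that approximations exist.

Put $\psi:=\phi-(1+\ee)/2$. Every non-zero object of $\kp'((\phi-\ee,\phi])$ has $y_\psi\geq\gamma s$. By Lemma \ref{lem:basic}(iii), the numbers $y_\psi(K)$ are bounded above. Choose an approximation for which $y_\psi(K)$ differs from their supremum by less than $\gamma s$. We claim that the fibre $C$ of $B\to V$ vanishes, which proves the lemma.

The triangle $K\to U\to C$ gives $C\in\wP(>\phi-\ee)$. Suppose that $C\neq0$. Then $C\notin\wP(\leq\phi-\ee)$, so there is a non-zero morphism $N\to C$ with $N\in\kp'(>\phi-\ee)$. Since $\ee<1$, we have $\Hom(N,V[-1])=0$, and so the composite $N\to B$ is non-zero.

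Let $B_1$ be the cone of $N\to B$ and put $B':=(B_1)_{\leq\phi}$. The morphism $B\to V$ factors through $B_1$, and then through $B'$. The fibre $D$ of $B\to B'$ sits in triangles
\[
N\to D\to(B_1)_{>\phi},\qquad B'[-1]\to D\to B.
\]
Hence $D\in\kp'((\phi-\ee,\phi])$. Moreover $D\neq0$, as $N\to B$ factors through it. The fibre $K'$ of $E\to B'$ sits in a triangle $K\to K'\to D$. Thus $E\to B'\to V$ is an approximation with $y_\psi(K')\geq y_\psi(K)+\gamma s$, a contradiction.
\end{proof}

Let $\widetilde\ku_\phi\subseteq\wT$ be the closure of $L(\kp'(>\phi))$ under coproducts and extensions, and set
\[
\ku_\phi:=\widetilde\ku_\phi\cap\T,\qquad\kv_\phi:=\{M\in\T:FM\in\kp'(\leq\phi)\}.
\]

\begin{prop}\label{prop:lift}
The pair $(\ku_\phi,\kv_\phi)$ is a bounded $t$-structure on $\T$. For $M\in\T$,
\begin{equation}\label{eq:U}
FM\in\kp'(>\phi)\ \Longrightarrow\ M\in\ku_\phi\ \Longrightarrow\ FM\in\kp'(>\phi-\ee).
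\end{equation}
\end{prop}

\begin{proof}
Since $F$ preserves coproducts and extensions, $F(\widetilde\ku_\phi)\subseteq\wP(>\phi-\ee)$. This gives the second implication. By adjunction, $B\in\widetilde\ku_\phi^\perp$ if and only if $FB\in\wP(\leq\phi)$.

For $M\in\T$, Theorem \ref{thm:nee} provides a triangle $A\to M\to B$ with $A\in\widetilde\ku_\phi$ and $B\in\widetilde\ku_\phi^\perp$. Lemma \ref{lem:finite} applies to its image under $F$, so $A,B\in\T$ and we have a $t$-structure. If $FM\in\kp'(>\phi)$, the triangle $FM\to FB\to FA[1]$ shows that $FB\in\kp'(>\phi)$. Then $FB=0$, and so $B=0$. This proves the first implication, and boundedness follows.
\end{proof}

\subsection{Construction of the induced stability condition}\label{subsec:tilt}

The categories $\kv_\phi$ increase with $\phi$, and $\kv_{\phi+1}=\kv_\phi[1]$. Put $\kq(a,b]:=\ku_a\cap\kv_b$. By \eqref{eq:U},
\begin{equation}\label{eq:Q}
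F(\kq(a,b])\subseteq\kp'((a-\ee,b]).
\end{equation}
For $a\leq t\leq a+1$, the pair $(\kq(t,a+1],\kq(a,t])$ is a torsion pair in the heart $\kh_a:=\kq(a,a+1]$. We denote the torsion part of $M\in\kh_a$ by $M_t$. Put
\[
\eta:=(1-\ee)/4,\qquad\kappa:=\tan\big(\pi(\ee/2+\eta)\big).
\]

In the next three lemmas we fix $a$ and $\psi$ with $a<\psi\leq a+\eta$, and subobjects are taken in $\kh_a$. For $A\subseteq M$, Lemma \ref{lem:basic}(iii) and \eqref{eq:Q} give
\begin{equation}\label{eq:bound}
y_{\psi'}(A)\leq m'(FM)\qquad\text{for all }\psi'\in[a,a+1-\ee].
\end{equation}
In particular $Y(M):=\sup_{A\subseteq M}y_\psi(A)$ is finite and non-negative.

When $\ee\geq1/2$, the central charges of the semistable factors of $FM$ could a priori cancel, even for a would-be semistable object $M$. The following estimate rules this out.

\begin{lem}\label{lem:key}
If $B\in\kq(a,\psi+\ee+\eta]$, then
\[
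\gamma\,m'(FB)\leq x_\psi(B)+\kappa\big(2Y(B)-y_\psi(B)\big).
\]
\end{lem}

\begin{proof}
Choose $\psi+\ee+\eta=t_0>t_1>\dots>t_N=a$ with steps at most $h<\eta$. Put $C_k:=B_{t_k}/B_{t_{k-1}}\in\kq(t_k,t_{k-1}]$ and $\theta_k:=t_k-\psi-\ee/2$. Then $|\theta_k|\leq\ee/2+\eta<1/2$. So the numbers $\lambda_k:=\tan(\pi\theta_k)$ decrease with $k$ and lie in $[-\kappa,\kappa]$.

By \eqref{eq:Q}, the semistable factors of $FC_k$ have phases within $\ee/2+h$ of $\psi+\theta_k$. Using \eqref{eq:rot} and dividing by $\cos(\pi\theta_k)\in(0,1]$, we get
\[
0\leq\cos\big(\pi(\ee/2+h)\big)\,m'(FC_k)\leq x_{\psi+\theta_k}(C_k)\leq x_\psi(C_k)+\lambda_ky_\psi(C_k).
\]
Since $B_{t_0}=0$ and $B_{t_N}=B$, summation by parts yields
\begin{align*}
\sum_{k=1}^N\lambda_ky_\psi(C_k)&=\sum_{k=1}^{N-1}(\lambda_k-\lambda_{k+1})y_\psi(B_{t_k})+\lambda_Ny_\psi(B)\\
&\leq\lambda_1Y(B)-\lambda_N\big(Y(B)-y_\psi(B)\big)\leq\kappa\big(2Y(B)-y_\psi(B)\big).
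\end{align*}
Now sum the previous inequalities over $k$, apply Lemma \ref{lem:basic}(i), and let $h\to0$.
\end{proof}

Define
\begin{align*}
\kt_\psi&:=\{M\in\kh_a:y_\psi(B)>0\text{ for every non-zero quotient $B$ of }M\},\\
\kf_\psi&:=\{M\in\kh_a:y_\psi(A)\leq0\text{ for every }A\subseteq M\}.
\end{align*}
By \eqref{eq:Q}, we have $y_\psi\leq0$ on $\kq(a,\psi]$, and $y_\psi>0$ on the non-zero objects of $\kq(\psi+\ee,a+1]$. Hence
\begin{equation}\label{eq:F}
\kq(a,\psi]\subseteq\kf_\psi\subseteq\kq(a,\psi+\ee],
\end{equation}
and Lemma \ref{lem:key} gives
\begin{equation}\label{eq:free}
\gamma\,m'(FB)\leq x_\psi(B)-\kappa\,y_\psi(B)\qquad\text{for }B\in\kf_\psi.
\end{equation}

\begin{lem}\label{lem:torsion}
$(\kt_\psi,\kf_\psi)$ is a torsion pair in $\kh_a$.
\end{lem}

\begin{proof}
Considering images, we see that $\Hom(\kt_\psi,\kf_\psi)=0$. Fix $M\in\kh_a$. Choose $c>0$ with $c<s\sin(\pi(\psi-a))$ and $3\kappa c\leq\gamma s/2$. For $A\subseteq M$ put $e(A):=Y(M)-y_\psi(A)\geq0$, and call $A$ \emph{good} if $e(A)\leq c$.

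We first show that chains of good subobjects have bounded length. Let $A\subsetneq A'$ be good and $B:=A'/A$. Then $Y(B)\leq c$ and $y_\psi(B)\geq-c$. By \eqref{eq:Q}, a non-zero object of $\kq(\psi+\ee+\eta,a+1]$ has $y_\psi\geq s\sin(\pi(\psi-a))>c$. Hence $B_{\psi+\ee+\eta}=0$, and Lemma \ref{lem:key} gives
\[
x_\psi(A')-x_\psi(A)\geq\gamma s-3\kappa c\geq\gamma s/2.
\]
On the other hand, $y_\psi$ is bounded on good subobjects. By \eqref{eq:rot}, the inequalities \eqref{eq:bound} for $\psi'=a$ and $\psi'=a+1-\ee$ then bound $x_\psi$ on them from above and from below. The claim follows.

Choose $A_n\subseteq M$ with $e(A_n)\leq2^{-n}c$, for $n\geq1$. We have
\[
e(A+A')=e(A)+e(A')-e(A\cap A')\leq e(A)+e(A').
\]
So the sums $A_n+\dots+A_k$ are good. As $k\to\infty$ they stabilize to a subobject $A'_n$ with $e(A'_n)\leq2^{1-n}c$. The $A'_n$ decrease, and therefore stabilize to a subobject with $e=0$. Let $A$ be minimal among the subobjects with $e=0$. Then $M/A\in\kf_\psi$ because $y_\psi(A)$ is maximal, and $A\in\kt_\psi$ because $A$ is minimal.
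\end{proof}

Let $H^i$ be cohomology for $\kh_a$. Tilting gives the $t$-structure
\[
\kd^+_\psi:=\{M\in\ku_a:H^0M\in\kt_\psi\},\qquad
\kd^-_\psi:=\{M\in\kv_{a+1}:H^0M\in\kf_\psi\}.
\]
From \eqref{eq:F}, and by passing to orthogonals, we obtain
\begin{equation}\label{eq:sand}
\kv_\psi\subseteq\kd^-_\psi\subseteq\kv_{\psi+\ee},\qquad
\ku_{\psi+\ee}\subseteq\kd^+_\psi\subseteq\ku_\psi.
\end{equation}

\begin{lem}\label{lem:mono}
The category $\kd^-_\psi$ does not depend on $a$. It increases with $\psi$, and $\kd^-_{\psi+1}=\kd^-_\psi[1]$.
\end{lem}

\begin{proof}
Let $M\in\kv_{\psi+\ee}$. We claim that $M\in\kd^-_\psi$ if and only if $y_\psi(A)\leq0$ for every triangle $A\to M\to B$ with $A\in\ku_\psi$ and $B\in\kv_{\psi+\ee}$. In such a triangle $A\in\kq(\psi,\psi+\ee]\subseteq\kh_a$ and $H^{-1}B=0$, so $A\subseteq H^0M$. This proves necessity. For sufficiency, take the truncation triangle for $(\kd^+_\psi,\kd^-_\psi)$, which is allowed by \eqref{eq:sand}. Then $A\in\kt_\psi$, and $y_\psi(A)\leq0$ forces $A=0$. This description does not involve $a$ and is compatible with the shift.

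Now let $0<\theta\leq\eta/2$. We can use $a=\psi-\eta/2$ for both $\psi$ and $\psi+\theta$. For $B\in\kf_\psi$ we have $y_\psi(B)\leq0$, and $x_\psi(B)\geq\kappa y_\psi(B)$ by \eqref{eq:free}. Since $\ee/2+\eta+\theta<1/2$, we have $\kappa\tan(\pi\theta)<1$. Hence
\[
y_{\psi+\theta}(B)\leq\big(\cos(\pi\theta)-\kappa\sin(\pi\theta)\big)y_\psi(B)\leq0.
\]
As $\kf_\psi$ is closed under subobjects, we get $\kf_\psi\subseteq\kf_{\psi+\theta}$, and so $\kd^-_\psi\subseteq\kd^-_{\psi+\theta}$.
\end{proof}

\begin{prop}\label{prop:stab}
Put $\kp(\phi):=\bigcap_{h>0}\big(\kd^+_{\phi-h}\cap\kd^-_{\phi+h}\big)$. Then $\sigma:=(Z,\kp)$ is a stability condition with $\kp(>\psi)=\kd^+_\psi$ and $\kp(\leq\psi)=\kd^-_\psi$. Every $\sigma$-semistable object $B$ satisfies $|Z(B)|\geq\gamma\,m'(FB)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:mono}, we have $\kp(\phi+1)=\kp(\phi)[1]$, and $\Hom(\kp(\phi_1),\kp(\phi_2))=0$ for $\phi_1>\phi_2$.

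Let $0\neq B\in\kp(\phi)$ and take $a=\phi-\eta/2$. Then $B\in\kt_{\phi-h}\cap\kf_{\phi+h}$ for small $h>0$. Letting $h\to0$, we find $B\in\kf_\phi$ and $y_\phi(B)=0$. By \eqref{eq:free}, $x_\phi(B)\geq\gamma\,m'(FB)>0$. So $Z(B)$ has phase $\phi$ and satisfies the stated bound. We have also shown that $\kp(\phi)\subseteq\kd^-_\phi$.

Next we construct Harder--Narasimhan filtrations. Fix $M\in\T$, and let $M^\psi\in\kd^+_\psi$ be its truncation. By \eqref{eq:U} and \eqref{eq:sand}, $M^\psi=M$ for $\psi\ll0$ and $M^\psi=0$ for $\psi\gg0$. For $\psi<\psi'$, the cone $M^{\psi,\psi'}$ of $M^{\psi'}\to M^\psi$ lies in $\kd^+_\psi\cap\kd^-_{\psi'}$.

Suppose that $\psi'-\psi\leq\eta/2$ and $M^{\psi,\psi'}\neq0$. This object lies in $\kt_\psi\cap\kf_{\psi'}$, for $a=\psi-\eta/2$. So its central charge has phase in $(\psi,\psi']$, and modulus at least $\gamma s/(1+\kappa)$ by \eqref{eq:free}. Now subdivide a fixed interval of length $\eta/2$ in any way. The central charges of the corresponding cones lie in a fixed acute sector and have a fixed sum. Thus the number of non-zero cones is bounded independently of the subdivision.

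It follows that there are $\phi_1>\dots>\phi_n$ such that $M^\psi$ is constant on each component of $\RR\setminus\{\phi_1,\dots,\phi_n\}$. For small $h$, the object $M^{\phi_i-h,\phi_i+h}$ is independent of $h$, and so lies in $\kp(\phi_i)$. The non-zero objects among these are the factors of a Harder--Narasimhan filtration of $M$.

Finally, $\kp(>\psi)\subseteq\kd^+_\psi$ and $\kp(\leq\psi)\subseteq\kd^-_\psi$. Both pairs are $t$-structures, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Take $\sigma$ as in Proposition \ref{prop:stab}. The first chain in \eqref{eq:sand} gives both inequalities for $\phi^+$. The second chain and \eqref{eq:U} give $\phi^-_\sigma(M)-\phi^-_{\sigma'}(FM)\leq\ee$.

For the remaining inequality, assume $FM\in\kp'(>\psi)$ and put $B:=M_{\leq\psi}$. The triangle $FM\to FB\to F(M_{>\psi})[1]$ shows that $FB\in\kp'(>\psi)$, and so $FB\in\kp'((\psi,\psi+\ee])$. By \eqref{eq:U}, $B\in\ku_\psi\cap\kd^-_\psi\subseteq\kf_\psi$. Thus $y_\psi(B)\leq0$, which forces $FB=0$. Hence $M\in\kp(>\psi)$.

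Two stability conditions satisfying \eqref{eq:phase} are at distance at most $\ee$, so uniqueness follows from Theorem \ref{thm:bri}(i). In particular $\sigma$ does not depend on the choice of $\ee\in[\delta_F(\sigma'),1)$.

(ii) The lower bound follows from Proposition \ref{prop:stab} and Lemma \ref{lem:basic}(i). By \eqref{eq:phase}, Lemma \ref{lem:basic}(iii) applies to the triangle $F(M_{>\psi})\to FM\to F(M_{\leq\psi})$. It gives $y_\psi(M_{>\psi})\leq y_\psi((FM)_{>\psi})$, and the upper bound follows from Lemma \ref{lem:basic}(ii). If $\|v(E)\|\leq C|Z'(E)|$ for all $\sigma'$-semistable $E$, then every $\sigma$-semistable $M$ satisfies
\[
\|v(FM)\|\leq Cm'(FM)\leq C\gamma^{-1}|Z(M)|.
\]

(iii) Openness follows from \eqref{eq:lip}. Let $\sigma'_1=(Z'_1,\kp'_1)$ tend to $\sigma'$. By (ii),
\[
\|Z'_1\circ F-Z\|_\sigma\leq\gamma^{-1}\|Z'_1-Z'\|_{\sigma'}\longrightarrow0.
\]
Theorem \ref{thm:bri}(ii) provides stability conditions $\tau_1$ with central charge $Z'_1\circ F$ which tend to $\sigma$. By \eqref{eq:phase} and \eqref{eq:lip}, we have $d(F^{-1}\sigma'_1,\sigma)\leq\ee+3d(\sigma'_1,\sigma')$. So eventually $d(F^{-1}\sigma'_1,\tau_1)<1$, and then $F^{-1}\sigma'_1=\tau_1$.
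\end{proof}

\begin{remark}
(i) The map $F^{-1}$ lifts a linear map on central charges. It is therefore holomorphic on spaces of stability conditions with the support property.

(ii) If $L(\T')\subseteq\T$, there is a converse up to a factor $2$: the existence of a stability condition $\sigma$ satisfying \eqref{eq:phase} implies $\delta_F(\sigma')\leq2\ee$. Indeed, for $E\in\kp'(>\phi)$, adjunction gives $\Hom(LE,\kp(\leq\phi-\ee))=0$. So $LE\in\kp(>\phi-\ee)$, and $FLE\in\kp'(>\phi-2\ee)$.
\end{remark}

\subsection{Almost invariant stability conditions}\label{subsec:group}

Let $X$ be a smooth projective variety. Applied to a diagonal functor, Theorem \ref{thm:main} allows us to add stability conditions. Related convexity properties of stability manifolds are studied in \cite{Li1}.

\begin{cor}\label{cor:sum}
Let $\sigma_i=(Z_i,\kp_i)$, for $1\leq i\leq k$, be reasonable stability conditions on $\Db(X)$ with $d(\sigma_i,\sigma_j)\leq\ee<1$ for all $i,j$. There is a unique stability condition $\sigma=\sum_i\sigma_i$ with central charge $\sum_iZ_i$ such that
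\[
0\leq\max_i\phi^+_{\sigma_i}-\phi^+_\sigma\leq\ee,\qquad0\leq\phi^-_\sigma-\min_i\phi^-_{\sigma_i}\leq\ee.
\]
It is reasonable and depends continuously on the $\sigma_i$.
\end{cor}

\begin{proof}
The diagonal functor $\D(\QCoh(X))\to\D(\QCoh(X))^k$ has the direct sum as its left adjoint. The product of the $\sigma_i$ is a reasonable stability condition on $\Db(X)^k$, of defect at most $\ee$.
\end{proof}

Let $G$ be a group acting on $X$. We take $\Db_G(X)$ to be the subcategory of $\D(\QCoh_G(X))$ of complexes with bounded coherent cohomology. For finite $G$ this is the usual equivariant derived category.

\begin{proof}[Proof of Theorem \ref{thm:group}]
The functor $\Forg_G$ is inducing. Its left adjoint $\Inf_G$ satisfies $\Forg_G\Inf_G(E)=\bigoplus_{g\in G}g^*E$, so the defect of $\sigma$ is at most $\ee(\sigma)$. Since $\ee(\sigma_1)\leq\ee(\sigma)+2d(\sigma,\sigma_1)$, the set $U_X$ is open. The first assertion now follows from Theorem \ref{thm:main}.

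For finite $G$, put $r(\sigma):=|G|^{-1}\sum_{g\in G}g^*\sigma$, where the scalar acts on the central charge. By Corollary \ref{cor:sum}, the map $r$ is continuous. By uniqueness, it takes values in $\Gamma_X$ and is the identity there.

If $E=\Forg_GM$, then $E$ has the same central charge and the same extreme phases for all the $g^*\sigma$. So $\Forg_G^{-1}(r(\sigma))$ has central charge $Z\circ\Forg_G$. Its extreme phases on $M$ are $\phi^\pm_{r(\sigma)}(E)$, which satisfy the inequalities characterizing $\Forg_G^{-1}\sigma$. Hence $\Forg_G^{-1}=\Forg_G^{-1}\circ r$.

The last assertion is proved in Example \ref{ex:quadric}.
\end{proof}

\subsection{Examples}\label{subsec:ex}

The three examples below establish the optimality claims of the introduction.

\begin{ex}\label{ex:quadric}
{\bf (The constants)} Let $G=\ZZ/2\ZZ$ exchange the factors of $X=\PP^1\times\PP^1$. Consider the full exceptional collection
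\[
S_0=\ko[6],\quad S_1=\ko(1,0)[3],\quad S_2=\ko(0,1)[3],\quad S_3=\ko(1,1).
\]
For $i\neq j$ we have $\Hom^{\leq2}(S_i,S_j)=0$. By \cite[Lemma 3.14]{Mac}, the $S_i$ are the simple objects of a semisimple heart $\ka$. The same holds with $S_2[1]$ in place of $S_2$.

For $t\in[0,1]$ and $\rho>0$ we thus get a stability condition $\sigma_{t,\rho}$ whose stable objects are the shifts of the $S_i$, with phases $\frac12,\frac{1+t}2,\frac{1-t}2,\frac12$ and masses $1,1,\rho,1$ respectively. It depends continuously on $(t,\rho)$, and $\ee(\sigma_{t,\rho})=t$.

Let $t<1$. By Corollary \ref{cor:sum}, the heart of $r(\sigma_{t,\rho})$ contains $\ka$, hence equals $\ka$. So $S_1\oplus S_2$ is semistable for $r(\sigma_{t,\rho})$. Therefore $M:=\Inf_G(S_1)$ is semistable for $\Forg_G^{-1}\sigma_{t,\rho}$, with central charge
\[
e^{i\pi(1+t)/2}+\rho\,e^{i\pi(1-t)/2}.
\]
Letting $\rho$ tend to $\infty$ and to $0$ shows that the bounds $\ee$ in \eqref{eq:phase} are sharp. For $\rho=1$, the mass of $M$ is $2\cos(\pi t/2)$ and that of $\Forg_GM$ is $2$. So the lower bound in \eqref{eq:mass} is attained. The other three bounds are attained by $\Inf_G(S_0)$.

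As $t\to1$ with $\rho=1$, the mass of $M$ tends to zero. Since mass is a positive continuous function on $\Stab(\Db_G(X))$, the path $\Forg_G^{-1}\sigma_{t,1}$ has no limit.
\end{ex}

\begin{ex}\label{ex:one}
{\bf (Defect one)} Let $\wT\subseteq\D(\CC[z])$ consist of the complexes with $z$-power torsion cohomology. It is compactly generated by $S:=\CC[z]/(z)$. Take $F:=\mathrm{RHom}(S,-):\wT\to\D(\CC)$ and $\T':=\Db(\CC)$. Since $FL(\CC)=\CC\oplus\CC[-1]$, every stability condition on $\T'$ has defect exactly $1$.

An object of $\T$ is a finite sum of shifts of $z$-power torsion modules with finite-dimensional socle. Such a module is a finite sum of modules $\CC[z]/(z^n)$ and copies of $I:=\CC[z,z^{-1}]/\CC[z]$. The endomorphisms of a stable object form a division ring, while $\mathrm{End}(I)=\CC[[z]]$. So only the shifts of $S$ could be stable. But the sequence $0\to S\to I\to I\to0$ shows that $[S]=0$ in $K(\T)$. Hence $\Stab(\T)$ is empty.
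\end{ex}

\begin{ex}\label{ex:locfin}
{\bf (Local finiteness)} Let $\wT$ be the derived category of all representations of the quiver $1\leftarrow2\leftarrow3\leftarrow\cdots$. Let $\ka$ consist of the representations $V$ with all $V_i$ finite-dimensional and almost all arrows invertible, and let $\T$ consist of the bounded complexes with cohomology in $\ka$. Every object of $\ka$ is a finite sum of interval representations $[i,j]$ and $E_i:=[i,\infty)$. The proper non-zero subobjects of $E_i$ are the $[i,j]$. For $u,w$ in the open upper half-plane, put
\[
Z_{u,w}(V):=u\sum_{i\geq1}2^{-i}\dim V_i+w\lim_{i\to\infty}\dim V_i.
\]

If $\arg u<\arg w$, all indecomposable objects are semistable, and we obtain a stability condition $\sigma_{u,w}$ with heart $\ka$. It is locally finite. Indeed, for a short interval $J$, the category $\kp(J)$ consists, up to shift, either of finite-dimensional representations or of sums of the $E_i$. In both cases it carries an additive function with positive integer values on non-zero objects.

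If $\arg u>\arg w$, no $E_i$ is semistable. These are all the non-zero quotients of $E_1$, so $E_1$ has no Harder--Narasimhan filtration.

Given $\ee>0$, choose $\arg u_2<\arg w_2<\arg u_1<\arg w_1$ in an interval of length $\pi\ee$. Take $|u_1|$ and $|w_2|$ so large that $\arg(u_1+u_2)>\arg(w_1+w_2)$. The product of $\sigma_{u_1,w_1}$ and $\sigma_{u_2,w_2}$ has defect at most $\ee$ for the diagonal functor $\T\to\T\times\T$. A stability condition as in Theorem \ref{thm:main}(i) would have heart $\ka$ and central charge $Z_{u_1+u_2,w_1+w_2}$, which is impossible.
\end{ex}

\section{Total spaces and local Calabi--Yau varieties}\label{sec:CY}

We prove Theorem \ref{thm:local} by inducing along an affine morphism to projective space. The monad is then the tensor product with a quasi-coherent algebra, and cohomology vanishing controls its defect.

\subsection{Stability conditions on projective spaces}

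Let $C$ be an elliptic curve. Let $q:C^n\to\PP^n$ be the quotient by $(\ZZ/2\ZZ)^n\rtimes\mathfrak S_n$, so that $q^*\ko(1)\cong\Theta^2$ for the product principal polarization $\Theta$. We need the following facts from \cite[Sects.\ 5 and 6]{Li2}; see also \cite[Sects.\ 4 and 5]{LLL}.
\begin{itemize}
\item[(a)] For $(a,b)\in\QQ_{>0}\times\QQ$ there are stability conditions $\sigma^{a,b}=(Z^{a,b},\kp^{a,b})$ on $\Db(C^n)$, continuous in $b$, with $\sigma^{a,b}\otimes\Theta=\sigma^{a,b+1}$.
\item[(b)] If $[k]$ denotes multiplication by $k$, then $E\in\kp^{k^2a,k^2b}(\phi)$ if and only if $[k]_*E\in\kp^{a,b}(\phi)$.
\item[(c)] The central charge $Z^{a,b}\circ q^*$ and the categories $\{E:q^*E\in\kp^{a,b}(\phi)\}$ define a stability condition $\sigma^{a,b}_{\PP^n}$ on $\Db(\PP^n)$ with the support property.
\end{itemize}
The next lemma is the argument of \cite[Prop.\ 5.4]{Li2}, stated in terms of distances.

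\begin{lem}\label{lem:Li}
For every $h>0$ there is a stability condition $\sigma'$ on $\Db(\PP^n)$, with the support property, such that $d(\sigma',\sigma'\otimes\ko(1))\leq h$.
\end{lem}

\begin{proof}
Take $\sigma'=\sigma^{k^2,0}_{\PP^n}$. In (b) and (c) the functors $[k]_*$ and $q^*$ preserve extreme phases. Hence
\[
d(\sigma',\sigma'\otimes\ko(1))\leq d(\sigma^{k^2,0},\sigma^{k^2,2})\leq d(\sigma^{1,0},\sigma^{1,2/k^2}),
\]
and the right-hand side tends to zero as $k\to\infty$.
\end{proof}

From now on $\wT'=\D(\QCoh(\PP^n))$ and $\T'=\Db(\PP^n)$.

\begin{lem}\label{lem:reg}
Let $l\geq0$, and let $\kb$ be a quasi-coherent sheaf on $\PP^n$ with $H^j(\kb(k))=0$ for $j>0$ and $k\geq l-n-1$. If $d(\sigma',\sigma'\otimes\ko(1))\leq h\leq1$, then $\kb\otimes\kp'(>\phi)\subseteq\wP(>\phi-lh)$ for all $\phi$.
\end{lem}

\begin{proof}
The Koszul complex gives a finite left resolution of $\Omega^i(i)$ by sums of line bundles $\ko(-k)$ with $1\leq k\leq n+1$. So $\kb(l)\otimes\Omega^i(i)$ has no higher cohomology. By Beilinson's resolution of the diagonal \cite{Bei}, the sheaf $\kb$ is an iterated extension of the objects
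\[
H^0(\kb(l)\otimes\Omega^i(i))\otimes\ko(-l-i)[i],\qquad0\leq i\leq n.
\]
For $E\in\kp'(>\phi)$, the phases of $E(-l-i)[i]$ exceed $\phi-(l+i)h+i\geq\phi-lh$. The claim follows, since $\wP(>\phi-lh)$ is closed under coproducts and extensions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

(i) Since $H$ is ample, some power of it has sections $s_0,\dots,s_n$ whose non-vanishing loci are affine and cover $Y$. They define an affine morphism $f:Y\to\PP^n$. The functor
\[
F:=f_*:\D(\QCoh(Y))\longrightarrow\D(\QCoh(\PP^n))
\]
is conservative, preserves coproducts and has the left adjoint $f^*$. Moreover $f_*f^*=f_*\ko_Y\otimes(-)$.

A quasi-coherent sheaf on $Y$ has coherent direct image exactly when it is coherent and its support is finite over $\PP^n$. As $f$ is affine, the last condition means that the support is proper. Thus $\T=\Db_c(Y)$, and $F$ is inducing.

By hypothesis, $\kb=f_*\ko_Y$ satisfies the assumption of Lemma \ref{lem:reg} for some $l\geq1$. Choose $\sigma'$ as in Lemma \ref{lem:Li} with $\ee:=lh<1$. Then $\delta_F(\sigma')\leq\ee$, and Theorem \ref{thm:main} gives the required stability condition.

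\medskip

(ii) Let $X$ be the base of $V$ and $p:|V|\to X$ the projection. Fix a closed embedding $\iota:X\to\PP^n$, and put $H:=\iota^*\ko(1)$ and $f:=\iota\circ p$.

The bundle $W:=V^\vee\oplus V^\vee$ is nef. On $\PP(W)=\mathrm{Proj}(\Sym\,W)$ the tautological class $\xi$ is therefore nef, and $\xi+H$ is ample. Fujita's theorem \cite[Thm.\ 1.4.35]{Laz} gives $k_0$ such that $k_0(\xi+H)+N$ has no higher cohomology for any nef divisor $N$. Hence $\Sym^jW\otimes H^k$ has no higher cohomology for $j,k\geq k_0$. Serre vanishing takes care of the finitely many $j<k_0$. So $\iota_*\Sym\,W$ satisfies the assumption of Lemma \ref{lem:reg} for some $l\geq1$.

Put $R_j:=p^*\Sym^jV^\vee$. Each $f_*R_j$ is a direct summand of $\iota_*\Sym\,W$. Choosing $\sigma'$ with $\ee:=lh<1$, we get
\begin{equation}\label{eq:Rj}
f_*R_j\otimes\kp'(>\phi)\subseteq\wP(>\phi-\ee)\qquad\text{for all }j\geq0\text{ and }\phi\in\RR.
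\end{equation}
As in (i), the case $j=0$ yields a stability condition $\sigma=(Z,\kp)$ on $\Db_c(|V|)$. It remains to show that its truncations preserve $\Db_0(|V|)$.

Let $M\in\Db_0(|V|)$, and let $A\to M\to B$ be its truncation triangle at $\psi$. By \eqref{eq:sand}, $A$ lies in the closure of $f^*\kp'(>\psi)$ under coproducts and extensions. The projection formula and \eqref{eq:Rj} then give $f_*(A\otimes R_j)\in\kp'(>\psi-\ee)$. By \eqref{eq:phase}, $A\otimes R_j\in\kp(>\psi-\ee)$. Since $B[-1]\in\kp(\leq\psi-1)$, we conclude that
\begin{equation}\label{eq:van}
\Hom(A\otimes R_j,B[-1])=0\qquad\text{for all }j\geq0.
\end{equation}

Let $\mathcal I$ be the ideal of the zero-section. The tautological map $R_j\to\ko_{|V|}$ has image $\mathcal I^j$, and it defines a natural transformation $\mu_j:(-)\otimes R_j\to\mathrm{id}$. The object $M$ is represented by a bounded complex of coherent sheaves supported on the zero-section, so $\mu_j(M)=0$ for $j\gg0$. By naturality, $\mu_j(A)$ then factors through $B[-1]$, and it vanishes by \eqref{eq:van}. Hence $\mathcal I^j$ annihilates the cohomology sheaves of $A$. So $A$ and $B$ lie in $\Db_0(|V|)$, and $\sigma$ restricts to a stability condition on this category, with the support property.\qed

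\end{document}
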